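# The conformal Calabi–Yau problem: point ends and uncountably many ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alarcón and Forstnerič proved that an open Riemann surface of finite genus with countably many ends, none of them a point end, admits a complete bounded conformal minimal immersion into $\mathbb R^3$. We replace both restrictions on the ends by local conditions at the boundary. At a point end the condition is the divergence of a Wiener-type series, and it is also necessary when boundedly many ends meet each dyadic annulus. We further construct such an immersion on the complement of a Cantor set of Hausdorff dimension at most $1/2$.

## 1. Introduction

An open Riemann surface has the *Calabi–Yau property* if it admits a complete bounded conformal minimal immersion into $\mathbb R^3$. Throughout, $R$ is a compact Riemann surface with a smooth conformal metric, and $M\subsetneq R$ is a domain with boundary $bM$.

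### Known results

The property is known for:

- the disc (Nadirashvili [N]) and all bordered Riemann surfaces [AF1, ADFL];
- domains $R\setminus\bigcup_iD_i$, where the $D_i$ are countably many disjoint smoothly bounded closed discs (Alarcón–Forstnerič [AF2, Theorem 1.1]);
- such domains with a further compact set removed, provided the discs put that set at infinite distance [AF2, Theorem 1.5];
- complements of certain Cantor sets, which cannot be prescribed (Forstnerič [F], Alarcón [A]).

This is the list in the survey [A, Theorem 1.4]. The recent paper [AF3] adds symmetries in the bordered case. Point ends at finite distance on which other ends cluster are left open in [AF2], where the question is credited to Ros.

### New results

Call the components of $R\setminus\overline M$ *holes*. Let $z$ be a local coordinate centred at $p\in bM$, and put $A_k=\{2^{-k-1}\le|z|\le2^{-k}\}$. Let $d_k$ be the supremum of the diameters of the holes meeting $A_k$, or $0$ if there are none. We call $p$ **thick** if
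$$\sum_k2^kd_k=\infty .$$
We call $p$ a **corkscrew point** if, for some $c=c(p)>0$ and all small $t$, the set $B(p,t)\setminus\overline M$ contains a ball of radius $ct$. Neither notion depends on the coordinate or the metric. Corkscrew points are thick.

**Theorem 1.** *Suppose that every point of $bM$ is thick and that all but countably many are corkscrew points. Then $M$ has the Calabi–Yau property.*

*More precisely, every conformal minimal immersion $X_0$ of a neighbourhood of $\overline M$ into $\mathbb R^3$ is a uniform limit on $\overline M$ of continuous maps $X:\overline M\to\mathbb R^3$ that are complete conformal minimal immersions on $M$. We can make $X$ injective on any given countable union $J\subset\overline M$ of rectifiable arcs and points. We can also find a continuous $h:\overline M\to\mathbb C$, holomorphic on $M$, such that $(X,h):\overline M\to\mathbb R^5$ is injective.*

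In [AF2, Theorem 1.1] every boundary point is a corkscrew point, so those domains are a special case. For an example with uncountably many point ends, all at finite distance, remove from $\widehat{\mathbb C}$ the middle-thirds Cantor set and, for each gap, the closed disc whose diameter is the middle third of that gap.

**Theorem 2.** *Let $p\in bM$. Suppose there are $m\in\mathbb N$ and a summable sequence $\rho_k\ge0$ such that, for large $k$, the set $A_k\setminus M$ is covered by $m$ closed discs of radius $2^{-k}\rho_k$. Then some path in $M$ tending to $p$ has finite length under every bounded conformal harmonic map $M\to\mathbb R^n$, for every $n$.*

By He and Schramm [HS], every open Riemann surface of finite genus with countably many ends is a domain $R\setminus(P\cup\bigcup_iD_i)$. Here the $D_i$ are disjoint smoothly bounded closed discs and $P$ is the countable set of point ends.

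**Corollary 3.** *Such a domain has the Calabi–Yau property if all its point ends are thick. The converse holds if, at each point end, the number of components of $R\setminus M$ meeting $A_k$ is bounded in $k$.*

*Proof.* By Sierpiński's theorem, a continuum has no nontrivial countable partition into closed sets. Hence the holes are the interiors of the $D_i$. Apply Theorem 1, and Theorem 2 with $\rho_k=C2^kd_k$. ∎

For example, let $M=\mathbb D\setminus(\{0\}\cup\bigcup_k\overline D(a_k,r_k))$, where the discs are disjoint, lie in $\mathbb D\setminus\{0\}$, and satisfy $\sup_k|a_{k+1}/a_k|<1$. Then
$$M\text{ has the Calabi–Yau property}\iff\sum_k r_k/|a_k|=\infty .$$
The same series occurs in Zalcman's work [Z] on bounded analytic functions.

This answers [AF2, Problem 1.4(A)] negatively. That problem asks whether the property follows from the existence of a nonconstant bounded harmonic function that extends to no larger domain. Every $M$ in the example carries such a function, namely $\operatorname{Re}\big(g(z)+\sum_k2^{-k}g(r_k/(z-a_k))\big)$, where $g\in H^\infty(\mathbb D)$ has the unit circle as natural boundary.

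Forstnerič [F, Problem 1.3] asked whether his Cantor sets can have zero area. Much more is true.

**Theorem 4.** *There is a Cantor set $K\subset\widehat{\mathbb C}$ of Hausdorff dimension at most $1/2$ whose complement has the Calabi–Yau property.*

By Painlevé's theorem, this complete bounded minimal surface carries no nonconstant bounded holomorphic function.

We do not claim a classification of all domains: by Theorem 4, thickness is not always necessary. We also do not treat the assertions of [AF2] on nonorientable surfaces or on double points in $\mathbb R^4$.

We use the quaternionic Weierstrass representation (see [KPP]), period domination (see [AFL]), and Nadirashvili's Pythagoras argument. In place of the Riemann–Hilbert method, we insert many singularities into the holes at once and solve the period problem by Brouwer's theorem.

## 2. Preliminaries

Put $S=\overline M$, fix $p_0\in M$, and write $\|\cdot\|$ for the supremum norm on $S$. Under the hypotheses of Theorem 1 we have $S\ne R$. Let $X_0$ be defined on a connected open set $U$ with $S\subset U\ne R$. A flat $X_0$ always exists, by the Gunning–Narasimhan theorem.

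Write $\mathbb H=\mathbb C\oplus\mathbb C\mathbf j$ and $\mathbf k=i\mathbf j$. Let $\operatorname{Im}$ denote the projection onto the imaginary quaternions $\mathbb R^3$. A *spinor* is a map $q=u+v\mathbf j$ with $u,v$ holomorphic. For a nowhere vanishing holomorphic 1-form $\omega$, put
$$\Theta(q)=\bar q\,\mathbf j\,\omega\,q=(uv\omega-\overline{uv\omega})+(\overline{u^2\omega}+v^2\omega)\mathbf j .$$
If $\Theta(q)=dX$, we call $q$ *exact*. Then $X$ is conformal and harmonic, with length element $|q|^2|\omega|$. For a unit quaternion $\xi$, the spinor $q\xi$ gives the rotated map $\bar\xi X\xi$.

Writing the Gauss map of $X_0$ as a quotient of holomorphic functions without common zeros gives $\omega$ and $q_0$ on $U$ with $dX_0=\Theta(q_0)$. Fix this $\omega$. Let $\mathcal M$ be the set of immersions $X$, defined near $S$, with $dX=\Theta(q)$ for some spinor $q$. A *chart* is a closed coordinate disc $\Delta\subset U$ on which $\omega=dz$. Derivatives are taken with respect to such a coordinate.

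**Lemma 2.1.** *Let $q\not\equiv0$ be exact near a compact connected smoothly bounded domain $\Sigma\subset U$.*

1. *The linear map $h\mapsto[\operatorname{Im}(\bar q\mathbf j\omega h)]\in H^1(\Sigma,\mathbb R^3)$ on spinors is onto.*
2. *The spinor $q$ is a uniform limit near $\Sigma$ of exact spinors whose Wronskian $W=uv'-u'v$ has only simple zeros on $\Sigma$. Such spinors have no zeros on $\Sigma$.*
3. *If $P\subset\Sigma^2$ is compact, misses the diagonal, and has $\mathcal H^3(P)=0$, we can also arrange that the primitives satisfy $X(x)\ne X(y)$ for $(x,y)\in P$.*

*Proof.* Enlarge $\Sigma$ slightly. Take a finite graph that is a deformation retract of the enlargement and has two given points $x\neq y$ as vertices. By the Mergelyan–Bishop theorem, continuous functions on the graph are uniform limits of holomorphic functions on the enlargement.

Where $q\ne0$, the map $h\mapsto\operatorname{Im}(\bar q\mathbf jh)$ sends $\mathbb H$ onto $\mathbb R^3$. So the integrals of $\operatorname{Im}(\bar q\mathbf j\omega h)$ over the edges can be prescribed arbitrarily. This remains true if $h$ must be a multiple of a fixed holomorphic function with a triple zero at $x$. This proves (1). It also shows that the periods can be prescribed together with either the 2-jet of $h$ at $x$ or the integral from $x$ to $y$.

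The derivative of $\Theta$ at $q$ is $h\mapsto2\operatorname{Im}(\bar q\mathbf j\omega h)$. Compactness and the implicit function theorem therefore give a finite-dimensional manifold of exact spinors through $q$ on which the following maps are submersions: the 2-jet at any $x\in\Sigma$, and $X(x)-X(y)$ for any $(x,y)\in P$.

The jets with $W=W'=0$ form a variety of real codimension 4, so Sard's theorem gives (2). The equation $X(x)=X(y)$ locally determines three parameters as smooth functions of $(x,y)$ and the other parameters. Since $\mathcal H^3(P)=0$, Fubini's theorem gives (3). ∎

**Lemma 2.2.** *Let $X\in\mathcal M$ have spinor $q$, defined near a domain $\Sigma$ as above with $S\subset\mathring\Sigma$. Let $\Delta$ be a chart and $F\subset S\cap\mathring\Delta$ a compact set. There is an open set $V$, with $F\subset V\Subset\mathring\Sigma\cap\mathring\Delta$, that has the following property.*

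*Let $Z\subset V$ be a finite disjoint union of points and arcs. Let $\sigma$ be a spinor on $\widehat{\mathbb C}\setminus Z$ with $\sigma(\infty)=0$ and with $\|\sigma\|_V:=\sup_{\mathbb C\setminus V}|\sigma|$ small. Then there is a spinor $q_\sigma$ on $\mathring\Sigma\setminus Z$ such that:*

1. *$b_\sigma=q_\sigma-\sigma$ is holomorphic on $\mathring\Sigma\cap\mathring\Delta$ and depends continuously on $\sigma$;*
2. *$b_\sigma-q=O(\|\sigma\|_V)$ there, and $q_\sigma-q=O(\|\sigma\|_V)$ outside $V$;*
3. *if $\Theta(q_\sigma)$ has no period around any component of $Z$, then $q_\sigma$ is exact.*

*The constants do not depend on $Z$.*

In case (3), $X_\sigma$ denotes the primitive with $X_\sigma(p_0)=X(p_0)$.

*Proof.* Since $F$ lies in a disc, $H_1(R)\to H_1(R,R\setminus F)$ is zero. By excision, $H_1(\Sigma\setminus F)\to H_1(\Sigma)$ is onto. Choose a homology basis of $\Sigma$ in $\mathring\Sigma\setminus F$, and choose $V$ with closure disjoint from it.

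Let $\chi\in C_c^\infty(\mathring\Delta)$ equal $1$ near $\overline V$. Solve $\bar\partial g=\sigma\bar\partial\chi$ near $\Sigma\cup\Delta$ by a fixed bounded linear operator, and put $q_\sigma=q+\chi\sigma-g+h$. Here $h$ lies in a finite-dimensional space on which the map of Lemma 2.1(1) is bijective. By the implicit function theorem, the periods on the basis vanish for some $h=O(\|\sigma\|_V)$ depending continuously on $\sigma$. ∎

For compact $E\subset S$, let $\delta_X(E)\in[0,\infty]$ be the infimum of the $X$-lengths of paths in $S$ from $p_0$ to $E$. For $X\in\mathcal M$, the Arzelà–Ascoli theorem gives
$$\delta_X(E)=\sup\{\delta_X(E'):E'\text{ a compact neighbourhood of }E\text{ in }S\}.\tag{2.1}$$
Call $E$ **good** if $\{X\in\mathcal M:\delta_X(E)>\Lambda\}$ is dense in $(\mathcal M,\|\cdot\|)$ for every $\Lambda$. The next lemma is a variant of [AF2, Lemma 2.2].

**Lemma 2.3.** *Let $X\in\mathcal M$ and $\delta_X(E)>4\Lambda+2$. If $Y:S\to\mathbb R^3$ is continuous and close enough to $X$, then every path in $S$ from $p_0$ that reaches $E$ or clusters on $E$ has $Y$-length greater than $\Lambda$.*

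*Proof.* Use the distance induced by $X$ near $S$. For small $t\le1$, every path from $p_0$ to $E$ in the $t$-neighbourhood of $S$ has length greater than $4\Lambda+2$, by Arzelà–Ascoli. Also, $|X(x)-X(y)|\ge t/2$ whenever $x,y\in S$ are at distance $t$.

Stop the given path within distance $t$ of $E$. Starting at $p_0$, mark successive points on it at distance $t$ from the previous one, and suppose there are $l$ steps. A broken geodesic shows that $(l+2)t>4\Lambda+2$. If $\|Y-X\|<t/8$, the $Y$-length is at least $lt/4>\Lambda$. ∎

## 3. Sets of corkscrew points

Let $\Delta$ be a chart, $E\subset bM\cap\mathring\Delta$ a compact set, $0<c_0<1$ and $t_*>0$. With distances measured in the coordinate $z$, assume:
$$\text{for all }p\in E,\ 0<t<t_*\text{ there is }x\text{ with }|x-p|\le t,\ \operatorname{dist}(x,S)\ge c_0t.\tag{3.1}$$

**Proposition 3.1.** *The set $E$ is good.*

**Lemma 3.2.** *There are $C_1\ge1\ge\gamma>0$, depending only on $c_0$, with the following property. Given $X\in\mathcal M$, a compact set $F\subset E$, $\nu\in\mathbb R^3$ and $\epsilon>0$, there are $X_n\in\mathcal M$ and radii $r=r(n)\to0$ such that:*

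- (a) *$X_n\to X$ and $dX_n\to dX$ uniformly on compact subsets of $S\setminus F$;*
- (b) *$\|X_n-X\|\le C_1\epsilon$ and $\|(X_n-X)\cdot\nu\|\to0$;*
- (c) *$\operatorname{diam}X_n(T)\ge\gamma\epsilon$ whenever $p\in F$ and $T\subset S\cap\overline D(p,r)$ is a path from $p$ to $\partial D(p,r)$.*

*Proof.* After scaling and rotating, assume $\epsilon=1$ and $\nu\in\mathbb Ri$. By Lemma 2.1(2) and a diagonal argument, we may assume that the Wronskian $W$ of $X$ has simple zeros, and we may allow branch points in $X_n$.

Constants $C,c>0$ depend only on $c_0$. Those implicit in $O(\cdot)$ and $o(\cdot)$, as $r\to0$, may also depend on $X$, $F$ and the integer $N$ below.

**Step 1: the sites.** Put $L=2/c_0$, $r=L^{-2n}$ and $t_m=rL^m$ for $0\le m\le n$, so that $t_n=\sqrt r$. For each $m$, take a maximal $3t_m$-separated subset of $F$ and apply (3.1) to its points with $t=t_m$. Call the resulting points the *sites of level $m$*.

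Enumerate all sites as $x_j$. For a site of level $m$ put
$$r_j=t_m,\qquad w_j=(r/r_j)^{24}\ge r^{12}.$$
There are $O(r^{-2})$ sites. Sites of the same level $m$ are $t_m$-separated, and $c_0r_j\le\operatorname{dist}(x_j,S)\le r_j$. Hence
$$|x_j-x_k|\ge\tfrac{c_0}2\max(r_j,r_k)\qquad(j\ne k).\tag{3.2}$$
Every point of $F$ is within $4t_m$ of a site of level $m$. So each site of level $m-1$ can be assigned a *parent* of level $m$ within distance $5t_m$.

Put $Q_{jk}=|x_j-x_k|^2/(r_jr_k)$ and $A=\max(25L,441)$. A pair of distinct sites is called:

- an *edge* if $Q_{jk}\le2A$;
- *routed* if it is not an edge and $|x_j-x_k|\le\sqrt r$;
- *far* otherwise.

By (3.2), the ends of an edge have comparable $r_j$, and each site lies on at most $C$ edges. For an edge, let $\Gamma_{jk}$ be the oriented segment $[x_j,x_k]$.

For a routed pair, take the least $m$ with $t_m\ge\max(|x_j-x_k|,r_j,r_k)$, so that $t_m\le C|x_j-x_k|$. Ascend from both sites through parents to level $m$. The two ancestors are within $21t_m$ of each other. Join them and erase loops.

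This gives a polygonal path $\Gamma_{jk}$ from $x_j$ to $x_k$ whose edges have $Q\le A$. It stays within $C|x_j-x_k|$ of $x_j$, its sites have level at most $m$, and its number of edges is
$$l_{jk}\le C+\log_LQ_{jk}.\tag{3.3}$$

**Step 2: the perturbation.** The unknowns are complex numbers $y_e$ with $|y_e|\le1$, one for each edge, and $a_j,a_j'$ with $|a_j|,|a_j'|\le r^{20}$.

Put $\zeta_{jk}=2r_j/(x_k-x_j)$. Let $f_j$ be the Lagrange interpolation polynomials determined by $f_j(0)=1$ and
$$f_j(\zeta_{jk})=1,\qquad f_k(\zeta_{kj})=y_e\qquad\text{for each edge }e=(j,k),\ j<k.$$
By (3.2), the nodes of each $f_j$ are bounded and $c$-separated. So its degree and coefficients are bounded by $C$. For an integer $N\ge25$ put
$$\eta_j=\frac{w_j}{\sqrt{r_j}}\Big(\frac{r_j}{z-x_j}\Big)^Nf_j\Big(\frac{r_j}{z-x_j}\Big),\qquad\theta_j=\frac{a_j}{z-x_j}+\frac{a_j'}{(z-x_j)^2}.$$
Let $\eta=\sum\eta_j$, $\theta=\sum\theta_j$ and $\sigma=\eta+\theta$. This $\sigma$ is complex-valued. For $|z-x_j|\ge cr_j$ we have
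$$\eta_j(z)=O\big(|z-x_j|^{-1/2}(r/|z-x_j|)^{24}\big).$$
Thus $\|\sigma\|_V=O(r^{18})$ and Lemma 2.2 applies. Write $b_\sigma=u_*+v_*\mathbf j$.

Define the antisymmetric quantities
$$P^0_{jk}=\operatorname{Res}_{x_j}\eta_j\eta_k,\qquad P_{jk}=\operatorname{Res}_{x_j}(\eta_j+\theta_j)(\eta_k+\theta_k).$$
We have
$$\operatorname{Res}_x(z-x)^{-a}(z-x')^{-b}=(-1)^{a-1}\tbinom{a+b-2}{a-1}(x-x')^{1-a-b}.$$
For bounded $s,t\ge 0$, the ratio $\binom{2N-2+s+t}{N-1+s}/\binom{2N-2}{N-1}$ differs from $2^{s+t}$ by at most $C/N$. Let $\kappa_{jk}$ be the value of $P^0_{jk}$ when $f_j=f_k=1$. Since all $\zeta_{jk}$ are bounded, every pair satisfies
$$\Big|\frac{P^0_{jk}}{\kappa_{jk}}-f_j(\zeta_{jk})f_k(\zeta_{kj})\Big|\le\frac CN,\qquad|\kappa_{jk}|=\tbinom{2N-2}{N-1}w_jw_kQ_{jk}^{1/2-N},\tag{3.4}$$
with $C$ independent of $N$. The bound on $\eta_j$ and Cauchy's estimate give
$$P_{jk}-P^0_{jk}=O\big(r^{18}(r/|x_j-x_k|)^{24}+r^{37}\big).\tag{3.5}$$
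Since $w_jw_kQ_{jk}^{-24}=(r/|x_j-x_k|)^{48}$, far pairs satisfy $P_{jk}=O(r^{24})$.

**Step 3: the periods.** We solve the following identity of 1-chains on the graph of edges:
$$\sum_{j<k,\ \text{not far}}P_{jk}\,\Gamma_{jk}=0.\tag{3.6}$$
At the same time we solve, for every $j$,
$$\begin{aligned}a_jv_*(x_j)+a_j'v_*'(x_j)&=-\operatorname{Res}_{x_j}\eta_jv_*,\\ a_ju_*(x_j)+a_j'u_*'(x_j)&=-\operatorname{Res}_{x_j}\eta_ju_*-\sum_{k:\,(j,k)\text{ far}}P_{jk}.\end{aligned}\tag{3.7}$$

Let $T_e$ be the coefficient of the edge $e$ in (3.6). At most $C^l$ routed pairs have a path of $l$ edges passing through $e$. For each of them, $w_jw_k$ is at most $C^l$ times the product of the weights at the ends of $e$. Moreover $Q_e/Q_{jk}\le\min(\frac12,CL^{-l})$, by (3.3) and because $Q_e\le A$.

Whenever $e$ lies on $\Gamma_{jk}$, the weights at its ends are at least $r^{12}$ and at least $c(r/|x_j-x_k|)^{24}$. So each error (3.5) is $O(r^6|\kappa_e|)$. There are $O(r^{-4})$ pairs, and (3.4) gives
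$$|T_e/\kappa_e-y_e|\le\frac CN+\sum_{l\ge1}C^l\min(\tfrac12,CL^{-l})^{N-1/2}+O(r^2),$$
still with $C$ independent of $N$. The series tends to $0$ as $N\to\infty$. Fix $N=N(c_0)$ so that the right side is at most $1$ for small $r$. From now on $C$ may depend on $N$.

The determinant of (3.7) is $-W(x_j)+O(r^{18})$. The zeros of $W$ are simple, and $c_0r\le\operatorname{dist}(x_j,F)\le\sqrt r$. Hence the inverse matrix is $O(r^{-1})$. The right sides of (3.7) are $O(r^{22})$.

Given values of the unknowns, replace each $y_e$ by $y_e-T_e/\kappa_e$. Replace each $(a_j,a_j')$ by the solution of (3.7), with the matrix and right side evaluated at the given values; this solution is $O(r^{21})$. For small $r$ this is a continuous self-map of the closed polydisc of unknowns. By Brouwer's theorem it has a fixed point, which solves (3.6) and (3.7).

Taking the boundary of (3.6) gives $\sum_{k:\,(j,k)\text{ not far}}P_{jk}=0$ for each $j$. With (3.7), this says that $(u_*+\sigma)^2$ and $(u_*+\sigma)v_*$ have no residues. So $q_\sigma$ is exact. Put $X_n=X_\sigma$.

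**Step 4: the upper bound.** Put
$$\Omega=\{z\in\mathbb C:|z-x_j|>c_0r_j/8\text{ for all }j\},\qquad\Phi(z)=\sum_jw_j\Big(\frac{r_j}{|z-x_j|}\Big)^3 .$$
Then $S\cap\Delta\subset\Omega$. Summing level by level shows that $\Phi\le C$ on $\Omega$, and that $\Phi\to0$ locally uniformly off $F$.

For $g$ meromorphic near the sites, let $I[g]$ be the rational function, vanishing at $\infty$, obtained by integrating the principal parts of $g$ after discarding the residue terms. Put $H=I[\eta^2]$. We claim that
$$|H|\le C\Phi^2+o(1)\quad\text{on }\Omega.\tag{3.8}$$

By continuity, assume that $z$ lies on no line through two sites. Given $j,k$, choose a ray from $z$ whose direction makes acute angles with $z-x_j$ and $z-x_k$. It misses $[x_j,x_k]$, so
$$I[\eta_j\eta_k](z)=-\int_{\text{ray}}\eta_j\eta_k\,d\zeta-P^0_{jk}\int_{[x_j,x_k]}\frac{d\zeta}{z-\zeta}.$$
The last term is absent if $j=k$. Along the ray, $\int|\eta_j|^2|d\zeta|\le Cw_j^2(r_j/|z-x_j|)^{2N-1}$. By Cauchy–Schwarz, the ray integrals contribute at most $C\Phi^2$ in total.

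Each segment integral is $O(\log\frac1r)$. Using (3.3), (3.5), (3.6) and the bound for far pairs, we get
$$\sum_{j<k}P^0_{jk}\int_{[x_j,x_k]}\frac{d\zeta}{z-\zeta}=\sum_{j<k,\ \text{routed}}P^0_{jk}\int_{[x_j,x_k]-\Gamma_{jk}}\frac{d\zeta}{z-\zeta}+o(1).$$
Each integral on the right is over a closed polygon. It has modulus at most $2\pi(l_{jk}+1)\le CQ_{jk}$. It vanishes unless both $|z-x_j|$ and $|z-x_k|$ are at most $C|x_j-x_k|$. Since $|P^0_{jk}|Q_{jk}\le Cw_jw_kQ_{jk}^{-3}$, the sum is at most $C\Phi^2$. This proves (3.8).

The remaining terms are small on $\Omega\cap\Delta$. The coefficient of $(z-x_j)^{-l}$ in $u_*\eta_j$ or $v_*\eta_j$ is $O(w_jr_j^{\max(l,N)-1/2})$. Hence $I[u_*\eta]$ and $I[v_*\eta]$ are $O(r^{1/4}\Phi)$. On the circles $|z-x_j|=c_0r_j/16$ we have $\theta=O(r^{16})$ and $\eta=O(r^{-1/2})$. So the products containing $\theta$ contribute $O(r^{13})$.

Put
$$Y=I[\sigma v_*]-\overline{I[\sigma v_*]}+\overline{I[(u_*+\sigma)^2]}\,\mathbf j .$$
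Then $Y=\overline H\mathbf j+o(1)$ on $\Omega\cap\Delta$, and $Y\to0$ locally uniformly off $F$. The map $X_n-Y$ extends harmonically across the sites.

Take $\chi\in C_c^\infty(\mathring\Sigma\cap\mathring\Delta)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline V$. Then $d(X_n-X-\chi Y)\to0$ uniformly outside $V$, and hence also inside $V$ by the maximum principle. Therefore
$$X_n=X+\chi\overline H\mathbf j+o(1)\quad\text{uniformly on }S.$$
Together with Lemma 2.2(2), this proves (a) and (b).

**Step 5: the lower bound.** The residues of $\eta^2$ are $O(r^{16})$, so $H'=\eta^2+O(r^{13})$ on $\Omega$. It suffices to show that, for small $r$, $\operatorname{diam}H(T)$ has a positive lower bound depending only on $c_0$.

Suppose not. Then there is a sequence of the above configurations, possibly with varying $X$ and $F$, in which $r\to0$, $|H|\le C$ and $|H'-\eta^2|\le1$ on $\Omega$, and $\operatorname{diam}H(T)\to0$.

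Rescale by $z=p+r\zeta$ and pass to a subsequence. By (3.2), the domains $\Omega$ converge to the complement of a locally finite family of disjoint closed discs, which is connected. The paths $T$ converge to a nondegenerate continuum in this domain. The functions $H$ converge to a holomorphic function that is constant on the continuum, and therefore constant.

Hence $\sqrt r\,\eta(p+r\zeta)\to0$ locally uniformly on the limit domain. But there is a site of level $0$ with $|\zeta|\le4$. At that site the Laurent coefficient of order $-N$ of this function equals $f_j(0)=1$. This contradiction proves (c). ∎

*Proof of Proposition 3.1.* Fix $X^0\in\mathcal M$. We find $C_2,\gamma_2>0$ such that, for every $\epsilon>0$ and every $X\in\mathcal M$ with $\delta_X(E)<\infty$, some $\tilde X\in\mathcal M$ satisfies
$$\|\tilde X-X^0\|^2\le\|X-X^0\|^2+C_2\epsilon^2,\qquad\delta_{\tilde X}(E)\ge\delta_X(E)+\gamma_2\epsilon.\tag{3.9}$$
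Applying this $k$ times with $\epsilon=k^{-2/3}$, for large $k$, proves the proposition.

Cut $E$ into compact pieces $F$ by a fine square grid. Colour the squares $0,1,2,3$ so that closed squares of one colour are disjoint. Choose neighbourhoods $O_F$ of the pieces, disjoint within each colour, and vectors $\nu_F$ with $|X-X^0-\nu_F|\le\epsilon$ on $O_F$.

Apply Lemma 3.2 to the pieces one after another, in order of colour. For a piece $F$ of colour $s$, use the vector $\nu_F$ and the amplitude $\epsilon_s=(\gamma/(20C_1))^s\epsilon$. Taking $n$ large each time, we make the change outside $O_F$, and its scalar product with $\nu_F$, as small as we please. Let $\tilde X$ be the result.

Each point lies in at most four sets $O_F$. Thus $|\tilde X-X|\le5C_1\epsilon$ and $|(\tilde X-X)\cdot(X-X^0)|\le5C_1\epsilon^2$. This gives the first inequality in (3.9).

After a piece $F$ of colour $s$ is treated, the later changes on $O_F$ total at most $\gamma\epsilon_s/4$. So $\tilde X$ satisfies (c) for $F$ with the bound $\gamma\epsilon_3/2$.

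By (2.1), we may fix in advance a neighbourhood $E'$ of $E$ with $\delta_X(E')>\delta_X(E)-\gamma\epsilon_3/4$. For large $n$, the same lower bound holds for $\delta_{\tilde X}(E')$ by (a), and the paths in (c) lie in $E'$. Adding the lengths of the initial and final parts of a path to $E$ gives the second inequality, with $\gamma_2\epsilon=\gamma\epsilon_3/4$. ∎

## 4. Thick points

**Proposition 4.1.** *If $p\in bM$ is thick, then $\{p\}$ is good.*

Use a chart centred at $p$. Put $\rho_k=\min(1,2^kd_k)$, so that $\sum\rho_k=\infty$. Fix a small $c_1\le1/100$. For each large $k$ with $\rho_k>0$, choose a polygonal arc $Z_k$ in a hole, starting at a point $a_k\in A_k$ and having diameter $s_k=c_12^{-k}\rho_k$. In this section $C$ and $c$ do not depend on $X$, while $O(\cdot)$ and $o(\cdot)$ may.

### One arc

Drop the index $k$. Let $\psi=1/z+O(z^{-2})$ map $\widehat{\mathbb C}\setminus Z$ conformally onto a disc $D(0,1/\kappa)$. Here $\kappa$ is the capacity of $Z$, so $s/4\le\kappa\le s$. Put $\eta=\sqrt{-\psi'}=1/z+O(z^{-2})$. By Koebe's distortion theorem,
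$$|\psi|\asymp|\eta|\asymp|z-a|^{-1}\quad\text{for }|z-a|\ge2s .$$

Write $\langle f,g\rangle=\frac1{2\pi i}\oint fg\,dz$, integrating once around $Z$. Let $\alpha\in\mathbb H$, and let $g$ be a spinor holomorphic near $Z$. Since $\Theta(\eta\alpha)$ has no period, the period of $\Theta(\eta\alpha+g)$ around $Z$ is
$$-4\pi\operatorname{Im}\big(\bar\alpha\,\mathbf k\,\langle\eta,g\rangle\big).\tag{4.1}$$
If $g$ is holomorphic on $|z|\le2|a|$, then integrating over the boundary of that disc gives
$$|\langle\eta,g\rangle-g(0)|\le C|a|\sup|g'|,\qquad|\langle\eta\psi,g\rangle|\le C\sup|g'|.\tag{4.2}$$

Let $B=\overline D(a,|a|/2)$. Suppose that $dY=\Theta(\eta f+g)$ on $B\setminus Z$, with $f$ bounded and $g$ holomorphic on $B$. Then
$$\operatorname{osc}_{B\setminus Z}Y\le C\big(s^{-1}\sup|f|^2+|a|\sup|g|^2\big).\tag{4.3}$$

To see this, join a point of $B\setminus Z$ to $\partial B$ along the $\psi$-preimage of a radius. Along this path $\int|\eta|^2|dz|\le1/\kappa$. With $x=\kappa|\psi|$, the area theorem gives $|dz|\le\kappa\,|dx|/(x^2(1-x^2))$, and $x\ge cs/|a|$ on $B\setminus Z$. Hence
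$$\int|\eta||dz|\le\int_{cs/|a|}^1\frac{dx}{x\sqrt{1-x^2}}\le C\sqrt{|a|/s}.$$
The same bounds hold on $\partial B$, up to a constant. Now integrate $dY-\Theta(g)$ along these paths, and note that $\Theta(g)$ has a primitive on $B$. This gives (4.3).

As before, we remove branch points by Lemma 2.1(2). The first lemma lets us choose the spinor at $p$.

**Lemma 4.2.** *Given $X\in\mathcal M$ and $\xi\in\mathbb H$, there are $X_\nu\in\mathcal M$, with spinors $q_\nu$, such that $\|X_\nu-X\|\to0$, $q_\nu(p)\to\xi$ and $\liminf\delta_{X_\nu}(p)\ge\delta_X(p)$.*

*Proof.* Let $k\to\infty$ through the infinitely many indices with $\rho_k\ge k^{-2}$. Put
$$\sigma=\eta\alpha+\eta\psi\beta,\qquad\beta=(\eta(0)\psi(0))^{-1}(\xi-q(0))=O(|a|^2).$$
As in (4.1), the period around $Z$ vanishes if
$$\bar\alpha\,\mathbf k\langle\eta,b_\sigma\rangle+\bar\beta\,\mathbf k\langle\eta\psi,b_\sigma\rangle=0 .$$
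By (4.2), $\langle\eta,b_\sigma\rangle\to q(0)\ne0$ and $\langle\eta\psi,b_\sigma\rangle=O(1)$, uniformly for $|\alpha|\le|a|^{3/2}$. Brouwer's theorem in this ball gives a solution $\alpha=O(|a|^2)$. Then $q_\sigma(0)\to\xi$.

Outside $B$, the spinors $q_\sigma$ are uniformly bounded, and they converge to $q$ away from $p$. By (4.3), the oscillation of $X_\sigma$ on $B\setminus Z$ is $O(|a|^4s^{-3}+|a|)=O(k^62^{-k})$. So $X_\sigma\to X$ uniformly on $S$. The last assertion follows from (2.1). ∎

### A chain of arcs

**Lemma 4.3.** *There are $C_1,\gamma>0$ and $\mathbf v\in\mathbb R^3$ with the following property. Let $X\in\mathcal M$, $\epsilon>0$ and $\xi=q(p)/|q(p)|$. Then there are $X_\nu\in\mathcal M$, converging to $X$ uniformly on compact subsets of $S\setminus\{p\}$, such that*
$$\|X_\nu-X\|\le C_1\epsilon,\qquad X_\nu(p)\to X(p)+\epsilon\,\bar\xi\mathbf v\xi,\qquad\liminf\delta_{X_\nu}(p)\ge\delta_X(p)+\gamma\epsilon .$$

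*Proof.* By scaling, assume $\epsilon=1$.

**Step 1: choice of arcs.** Call $k$ *regular* if $\rho_j\le2^{|j-k|/2}\rho_k$ for all $j$. For any $j$, an index $k$ maximizing $2^{-|j-k|/2}\rho_k$ is regular and satisfies $\rho_j\le2^{-|j-k|/2}\rho_k$. So $\sum\rho_k$ diverges over the regular indices.

Fix a large absolute integer $G$, and a residue class modulo $G$ in which this sum still diverges. A *block* is a finite set $k_1<\dots<k_N$ of regular indices in this class with $1\le\sum\rho_{k_n}\le2$. Fix a sequence of blocks with $k_1\to\infty$. All limits below refer to this sequence.

Within a block, write $a_n,\rho_n,\eta_n,Z_n,B_n$ for the objects of index $k_n$. Put $\mu_n=\sqrt{\rho_n|a_n|}$ and $\theta=2^{-G/4}$. Regularity gives $\mu_1/|a_1|\to\infty$ and, for $m<n$,
$$\mu_n\le C\theta^{n-m}\mu_m,\qquad\frac{\mu_m}{|a_m|}\le C\theta^{n-m}\frac{\mu_n}{|a_n|}.\tag{4.4}$$
Let $g_{nm}=\langle\eta_n,\eta_m\rangle$, integrating around $Z_n$. Then $g_{nm}=-g_{mn}$, because $\eta_n\eta_m=O(z^{-2})$. By (4.2), $|g_{nm}|\asymp|a_m|^{-1}$ for $m<n$. The constants here do not depend on $G$.

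**Step 2: the periods.** Take $\sigma=\sum\eta_n\alpha_n$ with $|\alpha_n|=\mu_n$, so that $\|\sigma\|_V\to0$. Sum the periods (4.1) over $n\ge l$. The terms with both indices at least $l$ cancel in pairs, because $\mathbf kg_{nm}$ is imaginary and antisymmetric in $n,m$. So all periods vanish exactly when, for $l=1,\dots,N$,
$$\operatorname{Im}\Big(\sum_{m<l\le n}\bar\alpha_n\mathbf kg_{nm}\alpha_m+\sum_{n\ge l}\bar\alpha_n\mathbf k\langle\eta_n,b_\sigma\rangle\Big)=0.\tag{4.5}$$

Put $\hat g_1=1$ and $\hat g_l=g_{l,l-1}/|g_{l,l-1}|$ for $l\ge2$. For unknowns $x_l\in\mathbb R^3$ with $|x_l|\le1/2$, define unit quaternions $e_l$ and the coefficients $\alpha_l$ by
$$e_0=1,\qquad e_l=\mathbf k\hat g_l\big(\sqrt{1-|x_l|^2}-x_l\big)e_{l-1},\qquad\alpha_l=\mu_le_l\xi .$$
Multiply (4.5) on the left by $e_{l-1}\xi$ and on the right by its conjugate. Divide by $\mu_l\mu_{l-1}|g_{l,l-1}|$ if $l\ge2$, and by $\mu_1|q(0)|$ if $l=1$. The equations become
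$$x+\mathcal F(x)+\mathcal R(x)=0,$$
where the three parts arise as follows.

- For $l\ge2$, the term $(m,n)=(l-1,l)$ gives $x_l$. The rest of the double sum gives $\mathcal F_l$, and the sum involving $b_\sigma$ gives $\mathcal R_l$.
- For $l=1$, replace $\langle\eta_n,b_\sigma\rangle$ by $q(0)$ and call the error $\mathcal R_1$. The term $n=1$ gives $x_1$. The other terms, which we label $(0,n)$, give $\mathcal F_1$.

The map $\mathcal F$ depends only on the block, and not on $X$. Its term $(m,n)$ has $n-m\ge2$, occurs in at most $n-m$ equations, and depends only on $x_{m+1},\dots,x_n$. By (4.4), its size and its Lipschitz constant in each variable are at most $C\theta^{n-m-1}$.

For large $G$ it follows that $|\mathcal F_l|\le1/4$, and that the Lipschitz constant of $\mathcal F$ in the $\ell^1$ norm is at most $C\sum_{d\ge2}d^2\theta^{d-1}\le1/2$. Let $x^0$ be the unique solution of $x+\mathcal F(x)=0$.

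By (4.2), $\mathcal R_1\to0$. By (4.4), $\mathcal R_l=O(\theta^{l-2}|a_1|/\mu_1)$ for $l\ge2$. So $\|\mathcal R\|_{\ell^1}\to0$ uniformly. Brouwer's theorem gives a solution $x$ of the full system, and $\|x-x^0\|_{\ell^1}\le2\|\mathcal R(x)\|_{\ell^1}$. Thus $q_\sigma$ is exact, and
$$\max_n|e_n(x)-e_n(x^0)|\to0.\tag{4.6}$$

**Step 3: length and size.** By (4.4), on $|a_n|/2\le|z|\le3|a_n|$ we have
$$|q_\sigma-\eta_n\alpha_n|\le(C\theta+o(1))\,\mu_n/|a_n|.$$
So $|q_\sigma|\ge c\mu_n/|a_n|$ on $2|a_n|\le|z|\le3|a_n|$, and crossing this annulus costs length at least $c\rho_n$. These annuli are disjoint and shrink to $p$. Since $\sum\rho_n\ge1$, (2.1) gives the required gain in $\delta$.

By (4.3), the oscillation of $X_\sigma$ on each $B_n\setminus Z_n$ is at most $C$. Outside the interiors of the $B_n$ we have $|\sigma(z)|\le C\varphi(|z|)$, where
$$\varphi(t)=\sum_n\frac{\mu_n}{t+|a_n|},\qquad\int_0^\infty\varphi^2dt\le C\sum_{m\le n}\sqrt{\rho_m\rho_n}\,\Big|\frac{a_n}{a_m}\Big|^{1/4}\le C.$$
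Since $\varphi$ is decreasing, also $t\varphi(t)^2\le C$.

Let $\Gamma$ be a path from $\infty$ to $0$ that passes the radius $|a_n|$ on the ray opposite to $a_n$, and changes rays along the circles $|z|=3|a_n|$. It misses all $B_n$, and $\int_\Gamma\varphi(|z|)^2|dz|\le C$. Every point outside the interiors of the $B_n$ can be joined to $\Gamma$ by a circular arc centred at $0$ that avoids those interiors.

Hence $X_\sigma$ has oscillation at most $C+O(t)$ on $S\cap\{|z|\le t\}$. Since $X_\sigma\to X$ away from $p$, we get $\|X_\sigma-X\|\le C_1$ eventually.

**Step 4: the displacement.** By Cauchy–Schwarz, the integral of $\Theta(b_\sigma+\sigma)-\Theta(\sigma)$ over $\Gamma\cap\{|z|\le t\}$ is $O(\sqrt t)$. For fixed $t$, the integral of $\Theta(\sigma)$ over the rest of $\Gamma$ tends to $0$. Put $\sigma^0=\sum\eta_n\mu_ne_n(x^0)$. Using (4.6), we obtain
$$X_\sigma(p)-X(p)=\int_\Gamma\Theta(\sigma)+o(1)=\bar\xi\Big(\int_\Gamma\Theta(\sigma^0)\Big)\xi+o(1).$$
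The last integral is bounded and depends only on the block. Pass once and for all to a subsequence of blocks along which it converges, and call the limit $\mathbf v$. ∎

*Proof of Proposition 4.1.* Fix $X^0\in\mathcal M$ and $\epsilon>0$. Suppose that $X\in\mathcal M$ has $\delta_X(p)<\infty$ and satisfies
$$|X(p)-X^0(p)|<2C_1\epsilon,\qquad\|X-X^0\|<4C_1\epsilon.\tag{4.7}$$
Choose a unit quaternion $\xi$ such that $\bar\xi\mathbf v\xi$ points opposite to $X(p)-X^0(p)$; any $\xi$ will do if either vector is zero. Apply Lemma 4.2 with this $\xi$, and then Lemma 4.3, each with a large index.

Since $|\mathbf v|\le C_1$, the first inequality in (4.7) persists. So does the second. Indeed, $|X-X^0|<2C_1\epsilon$ on a neighbourhood of $p$, and outside that neighbourhood the change is arbitrarily small.

Meanwhile $\delta_X(p)$ increases by at least $\gamma\epsilon/2$. Starting from $X^0$ and repeating, we make it arbitrarily large while keeping (4.7). ∎

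## 5. Proof of Theorem 1

For fixed $c_0$ and $t_*$, the condition on $p$ in (3.1) is closed. So the corkscrew points are covered by countably many compact sets satisfying (3.1). By Propositions 3.1 and 4.1, $bM$ is a countable union of good sets $E_l$.

Let $\mathcal X$ be the closure of $\mathcal M$ in $C(S,\mathbb R^3)$. Its elements are conformal and harmonic on $M$. Let $\mathcal A$ be the closure in $C(S)$ of the functions holomorphic near $S$. Each of the following holds on a dense open set of pairs $(X,h)\in\mathcal X\times\mathcal A$.

1. $X$ is an immersion on a given compact subset of $M$. This follows from interior estimates for harmonic maps.
2. Every path in $S$ from $p_0$ that clusters on a given $E_l$ has $X$-length greater than a given integer. This follows from Lemma 2.3.
3. $X$ separates the pairs in a given compact subset of $J^2$ that misses the diagonal. This follows from Lemma 2.1(3).
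4. $(X,h)$ separates the pairs in a given compact subset of $S^2$ that misses the diagonal. The proof of Lemma 2.1(3) applies, since holomorphic functions separate points and $\mathcal H^5(S^2)=0$.

Every divergent path in $M$ clusters on some $E_l$. So countably many of these conditions imply all the conclusions, and Baire's theorem completes the proof. ∎

A compact subset of $bM$ that no rectifiable path in $S$ from $p_0$ reaches is trivially good, so no hypothesis is needed on it. This recovers the Calabi–Yau property in [AF2, Theorem 1.5].

## 6. Proof of Theorem 2

For a conformal harmonic map $X$ into $\mathbb R^n$, put $f=2\,\partial X/\partial z$. Then $f$ is holomorphic, $f\cdot f=0$, and $\frac1{2\pi i}\oint f\,dz\in\mathbb R^n$ on every loop. A real null vector is zero, so $f$ cannot have a simple pole. The next lemma is a stable form of this fact.

**Lemma 6.1.** *Let $\Omega\subset\mathbb C$ be a disc or an annulus. Let $a_{j,\nu}\to a_j\in\Omega$ for $1\le j\le m$, and let $0<s_\nu\to0$. Let $X_\nu$ be conformal and harmonic on $\overline\Omega\setminus\bigcup_j\overline D(a_{j,\nu},s_\nu)$. Assume that $s_\nu\sup|X_\nu|\to0$ and that the $f_\nu$ are uniformly bounded on $\partial\Omega$.*

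*Write $f_\nu=f_\nu^++f_\nu^-$, where $f_\nu^+$ is the Cauchy integral of $f_\nu$ over $\partial\Omega$. Then $f_\nu^-\to0$ locally uniformly on $\widehat{\mathbb C}\setminus\{a_1,\dots,a_m\}$.*

*Proof.* We use induction on $m$ and pass to subsequences freely. Note that $f^+_\nu$ is locally uniformly bounded in $\Omega$.

*Case 1: the $a_j$ are not all equal.* Surround the distinct limit points by small disjoint circles. Let $T_\nu$ be the maximum of $1$ and of $|f_\nu|$ on these circles. The inductive hypothesis, applied to $X_\nu/T_\nu$ inside each circle, gives $f_\nu^-/T_\nu\to0$. Hence $T_\nu\le C+o(T_\nu)$. So $T_\nu$ is bounded and $f_\nu^-\to0$.

*Case 2: all $a_j$ are equal.* Put
$$t_\nu=\max\big(s_\nu,\max_j|a_{j,\nu}-a_{1,\nu}|\big),\qquad T_\nu=t_\nu^2\max_{|z-a_{1,\nu}|=4t_\nu}|f_\nu| .$$
We claim that $T_\nu\to0$. If $t_\nu/s_\nu$ is bounded, as it is when $m=1$, the gradient estimate gives $T_\nu\le Ct_\nu\sup|X_\nu|\to0$.

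Suppose instead that $t_\nu/s_\nu\to\infty$ and $T_\nu\ge c>0$. The maps $t_\nu T_\nu^{-1}X_\nu(a_{1,\nu}+t_\nu\zeta)$ on $|\zeta|\le4$ satisfy the hypotheses and fall under Case 1. Their derivatives $\tilde f_\nu$ have maximum modulus $1$ on $|\zeta|=4$. But $\tilde f_\nu^-\to0$ there by Case 1, and $\tilde f_\nu^+=t_\nu^2T_\nu^{-1}f_\nu^+\to0$. This contradiction proves the claim.

Cauchy's estimates for the Laurent coefficients now give $f_\nu^-=c_\nu/(z-a_{1,\nu})+o(1)$ away from $a_1$, with $c_\nu$ real and bounded. Any limit $c/(z-a_1)+f^+$ of the $f_\nu$ is null. So $c\cdot c=0$, and hence $c=0$. ∎

*Proof of Theorem 2.* We may assume that $\rho_k>0$ and that each covering disc meets its annulus. Only indices $k\ge k_0$ are used, with $k_0$ large.

Each $A_k$ contains boundedly many centres of covering discs. So we can choose a circle $C_k\subset A_k$ centred at $0$, and a radial segment $I_k$ from $C_k$ to $C_{k+1}$, both at distance at least $c2^{-k}$ from all the discs. By the pigeonhole principle, the numbers $2^k\operatorname{radius}(C_k)$ and the directions of the $I_k$ can be taken from fixed finite sets.

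Let $X$ be bounded, conformal and harmonic. By the gradient estimate, the sequence
$$\ell_k=2^{-k}\max_{C_k\cup I_k}|f|$$
is bounded. For a bounded sequence $x_k\ge0$, put $x_k^*=\sup_j2^{-|j-k|/2}x_j$. Then $(x^*)^*=x^*$. We claim that, for some $C$,
$$\ell_k\le\tfrac12\ell_k^*+C\rho_k^*\quad\text{for all }k.\tag{6.1}$$

Otherwise there is a sequence $k\to\infty$ along which $\ell_k^*\le2\ell_k$ and $\rho_k^*/\ell_k\to0$. Consider the maps $X(2^{-k}\zeta)/\ell_k$, with derivatives $f_k$. For each fixed $j\in\mathbb Z$,
$$|\zeta f_k(\zeta)|\le2\cdot2^{|j|/2}\quad\text{on }2^kC_{k+j}.$$
Pass to a diagonal subsequence along which the rescaled circles and segments are eventually constant and the rescaled centres converge. In any fixed annulus the rescaled discs have radii $O(\rho_k^*)$, while the maps are $O(1/\ell_k)$. So Lemma 6.1 applies between any two of the circles.

A subsequence of $f_k$ therefore converges, away from the limits of the centres, to a holomorphic map $f_\infty$ on $\mathbb C\setminus\{0\}$. It is not identically zero, because $\max|f_k|=1$ on $2^k(C_k\cup I_k)$. The growth bound forces $f_\infty=c/\zeta$. Here $c$ is real and null, so $c=0$. This contradiction proves (6.1).

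From (6.1) we get $\ell^*\le2C\rho^*$. Hence $\sum\ell_k\le C'\sum\rho_k<\infty$. The path formed by the segments $I_k$ and arcs of the circles $C_k$ tends to $p$ and does not depend on $X$. Its image has length at most $(2\pi+1)\sum\ell_k$. ∎

## 7. Proof of Theorem 4

Let $\mathbb B$ be the open unit ball of $\mathbb R^3$. Call a pair $(\Sigma,X)$ *admissible* if:

- $\Sigma$ is $\widehat{\mathbb C}$ minus finitely many, and at least two, open round discs with disjoint closures;
- $X$ is a conformal minimal immersion of a neighbourhood of $\Sigma$ into $\mathbb B$;
- $dX=\bar q\,\mathbf j\,dz\,q$ for a single-valued spinor $q$, where $z$ is an affine coordinate whose pole is outside $\Sigma$.

The choice of $z$ is irrelevant, since the derivative of a Möbius map is a square. A small flat annulus is admissible.

**Lemma 7.1.** *Let $(\Sigma,X)$ be admissible, let $D$ be one of the discs, and let $\epsilon>0$. There is an admissible pair $(\tilde\Sigma,\tilde X)$ with $|\tilde X-X|<\epsilon$ on $\Sigma$, in which $D$ is replaced by at least two discs $D_j\Subset D$ with $\sum_j(\operatorname{diam}D_j)^{1/2+\epsilon}<\epsilon$.*

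*Proof.* Put $\infty$ in another disc, and let $\Sigma_1=\Sigma\cup D$.

**Step 1: conformal extension.** The map $q$ extends continuously over $D$ with values in $\mathbb H\setminus\{0\}$. So $dX$ extends over $D$ as an injective bundle map. By the relative Smale–Hirsch theorem [H], $X$ extends to a smooth immersion $Y:\Sigma_1\to\mathbb B$.

The trace-free part $A(dx^2-dy^2)+2B\,dx\,dy$ of the induced metric has compact support in $D$. Take $\chi\in C_c^\infty(D)$ equal to $1$ on this support, and a large constant $\Lambda$. The metric becomes conformal after adding
$$\chi^2\big[(\Lambda-A)dx^2+(\Lambda+A)dy^2+\tfrac12(\Lambda-B)(dx+dy)^2+\tfrac12(\Lambda+B)(dx-dy)^2\big].$$

We use the Nash–Kuiper corrugation step [K]. For smooth compactly supported $a$ and linear $\ell$, it adds $a^2d\ell^2$ to the metric of an immersed surface in $\mathbb R^3$, up to an arbitrarily small error. The required change of the immersion is smooth, arbitrarily $C^0$-small, and supported in $\operatorname{supp}a$.

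Four such steps make the Beltrami coefficient of $Y$ arbitrarily small. The normalized solution $\phi$ of the corresponding Beltrami equation is a diffeomorphism close to the identity, holomorphic off $\operatorname{supp}\chi$.

Replacing $X$ by $Y\circ\phi^{-1}$, we may assume that $X$ is a smooth conformal immersion of a neighbourhood of $\Sigma_1$ into $\mathbb B$, minimal outside a closed disc $D'\subset D$. Then $dX=\bar q\mathbf j\,dz\,q$ with $q$ smooth and nowhere zero. This form is closed, which means that $\bar q\mathbf kq_{\bar z}$ is real. Thus
$$q_{\bar z}=\pi\Upsilon\,\mathbf kq$$
for a smooth real function $\Upsilon$ supported in $D'$.

**Step 2: an integral equation.** On $C(\Sigma_1,\mathbb H)$ define the compact real-linear operator
$$Tg(z)=\int_D\frac{e^{\lambda(z-w)}}{z-w}\,\Upsilon(w)\,\mathbf kg(w)\,dA(w).$$
The exponential weight is a standard device of $\bar\partial$-scattering theory. On $L^2(D)$, conjugation by $e^{\lambda z}$ turns $T$ into $\mathcal CM_\lambda$. Here $\mathcal C$ is the Cauchy transform, and $M_\lambda$ is left multiplication by $\Upsilon e^{\overline{\lambda w}-\lambda w}\mathbf k$.

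As $\lambda\to\infty$, the operators $M_\lambda$ are bounded and tend weakly to $0$, by the Riemann–Lebesgue lemma. Since $\mathcal C$ is compact, $\|(\mathcal CM_\lambda)^2\|\to0$. Fix $\lambda$ so large that $I-T$ is injective, and hence invertible. The function $b=q-Tq$ is holomorphic.

For a holomorphic spinor $h$, consider the periods of $\Theta((I-T)^{-1}(b+h))$ on the inner boundary circles of $\Sigma_1$. They vanish at $h=0$. Their derivative there is onto, as in Lemma 2.1(1). Indeed, a rational $h$ can be arbitrarily small on $\overline D$ while approximating any continuous function on those circles, and then $(I-T)^{-1}h-h$ is small. Restrict $h$ to a finite-dimensional space on which this derivative is bijective.

**Step 3: discretization.** For small $t>0$, let $Z=t\mathbb Z^2\cap D'$. Put
$$T_tg(z)=t^2\sum_{x\in Z}k_t(z-x)\Upsilon(x)\mathbf kg(x),\qquad k_t(z)=\frac{\bar z}{\max(|z|,t)^2}+\frac{e^{\lambda z}-1}z .$$
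These are Riemann sums, and $T_t\to T$ strongly. They map the unit ball into a fixed bounded subset of the Hölder space $C^{1/2}$, because $t^2\sum_x\max(|z-x|,t)^{-3/2}\le C$. By Anselone's theorem on collectively compact approximation [An], these two facts and the invertibility of $I-T$ imply that $(I-T_t)^{-1}$ exists for small $t$ and converges strongly to $(I-T)^{-1}$.

Put $g=(I-T_t)^{-1}(b+h)$ and
$$\tilde q=b+h+\sum_{x\in Z}\frac{e^{\lambda(z-x)}}{z-x}\,\alpha_x,\qquad\alpha_x=t^2\Upsilon(x)\mathbf kg(x).$$
At $x\in Z$ we have $\tilde q=(z-x)^{-1}\alpha_x+g(x)+O(z-x)$. Since $\bar\alpha_x\mathbf kg(x)$ is real, the period at $x$ vanishes, as in (4.1).

The periods on the inner circles converge, locally uniformly in $h$, to those of Step 2. By degree theory they vanish for some $h=h_t\to0$. So $\tilde q$ is exact on $\Sigma_1\setminus Z$, and
$$|\tilde q-q|\le o(1)+Ct^2/\operatorname{dist}(z,Z).$$

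Let the $D_j$ be the discs of radius $\varrho=t^4\log(1/t)$ about the points of $Z$. At distance at least $t^{3/2}$ from $Z$, we have $\tilde q\to q$ uniformly. A radial segment from radius $t^{3/2}$ down to radius $\varrho$ has image length $O(t^{3/2}+t^4/\varrho)=o(1)$. Hence a suitably normalized primitive $\tilde X$ satisfies $\sup_{\tilde\Sigma}|\tilde X-X|\to0$.

There are $O(t^{-2})$ discs, and $t^{-2}\varrho^{1/2+\epsilon}\to0$. Finally, remove branch points by Lemma 2.1(2). ∎

*Proof of Theorem 4.* Construct admissible pairs $(\Sigma_n,X_n)$ inductively. Apply Lemma 7.1 to each disc of $\Sigma_{n-1}$ in turn, so that the spherical diameters of the new discs satisfy $\sum(\operatorname{diam}D_j)^{1/2+1/n}<1/n$.

The new boundary $b\Sigma_n$ is a finite union of sets satisfying (3.1). Apply Proposition 3.1 and Lemma 2.3 to these sets in turn, with $M=\mathring\Sigma_n$ and $\omega=dz$. After an arbitrarily small change, this gives $\delta_{X_n}(b\Sigma_n)>4n+2$.

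If the successive changes are small enough, the $X_n$ converge to a conformal minimal immersion of $\bigcup_n\Sigma_n$ into $\overline{\mathbb B}$. It is complete by Lemma 2.3.

The complement $K$ of $\bigcup_n\Sigma_n$ is a nested intersection of finite unions of disjoint closed discs. Each disc contains at least two of the next generation, and the diameters tend to $0$. So $K$ is a Cantor set, and these covers show that $\dim_HK\le1/2$. ∎

## References

- [A] A. Alarcón, *Complete minimal surfaces with Cantor ends in minimally convex domains*, arXiv:2410.13687.
- [ADFL] A. Alarcón, B. Drinovec Drnovšek, F. Forstnerič, F. J. López, *Every bordered Riemann surface is a complete conformal minimal surface bounded by Jordan curves*, Proc. London Math. Soc. 111 (2015), 851–886.
- [AF1] A. Alarcón, F. Forstnerič, *The Calabi–Yau problem, null curves, and Bryant surfaces*, Math. Ann. 363 (2015), 913–951.
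- [AF2] A. Alarcón, F. Forstnerič, *The Calabi–Yau problem for Riemann surfaces with finite genus and countably many ends*, Rev. Mat. Iberoam. 37 (2021), 1399–1412.
- [AF3] A. Alarcón, F. Forstnerič, *The Calabi–Yau and Sullivan conjectures for minimal surfaces with symmetries*, arXiv:2610.31847.
- [AFL] A. Alarcón, F. Forstnerič, F. J. López, *Minimal Surfaces from a Complex Analytic Viewpoint*, Springer, 2021.
- [An] P. M. Anselone, *Collectively Compact Operator Approximation Theory and Applications to Integral Equations*, Prentice-Hall, 1971.
- [F] F. Forstnerič, *The Calabi–Yau problem for minimal surfaces with Cantor ends*, Rev. Mat. Iberoam. 39 (2023), 2067–2077.
- [H] M. W. Hirsch, *Immersions of manifolds*, Trans. Amer. Math. Soc. 93 (1959), 242–276.
- [HS] Z.-X. He, O. Schramm, *Fixed points, Koebe uniformization and circle packings*, Ann. of Math. 137 (1993), 369–406.
- [K] N. H. Kuiper, *On $C^1$-isometric imbeddings I*, Indag. Math. 17 (1955), 545–556.
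- [KPP] G. Kamberov, F. Pedit, U. Pinkall, *Bonnet pairs and isothermic surfaces*, Duke Math. J. 92 (1998), 637–644.
- [N] N. Nadirashvili, *Hadamard's and Calabi–Yau's conjectures on negatively curved and minimal surfaces*, Invent. Math. 126 (1996), 457–465.
- [Z] L. Zalcman, *Bounded analytic functions on domains of infinite connectivity*, Trans. Amer. Math. Soc. 144 (1969), 241–269.
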